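# Critical Relations in Inverse-Square Ising Chains by Renewal and Cluster Swapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a ferromagnetic Ising chain with $n^2J_n\to B>0$, the critical connected correlation at distance $r$ is asymptotically proportional to the excess magnetization in a field $1/r$. An integral of this profile decides whether the ordered thermal slope is finite. We give a short proof of this theorem of Bhattacharya under the same hypothesis, including its consequences for exact and logarithmically corrected tails and for the disordered susceptibility. The proof renormalizes finite-range truncations of the chain, written as renewal series. It uses no Gaussian field, forest expansion or invariant manifold.

---

The inverse-square Ising chain orders with a jump [1,2], and correlations decay slowly just inside the ordered phase [3]. For every ferromagnetic interaction with $J_n\sim B/n^2$, the jump satisfies $2\beta_cBm_c^2=1$ [4]. The behavior near this plateau was predicted from a Kosterlitz–Thouless flow for a gas of domain walls [5,6]. Bhattacharya [7] established that flow and its consequences for arbitrary short-distance couplings. His proof, the only one we know, represents the tail by a Gaussian field and controls it by graph expansions in Fock spaces.

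We work with the spins instead. The chain truncated at range $H$ is a renewal sequence of defects in two constant phases, and raising $H$ is a short computation in a Banach algebra. Theorems 1–4 are the results of Ref. [7]. Only the proof is new, and it uses no lemma of that paper.

*The critical profile.—* The spins $\sigma_x=\pm1$, $x\in\mathbb Z$, have Gibbs exponent

$$\beta\sum_{x<z}J_{z-x}\sigma_x\sigma_z+h\sum_x\sigma_x,\qquad 0\le J_n<\infty,\quad n^2J_n\to B>0. \tag{1}$$

Let $P_\beta(h)$ be the pressure, $m_\beta(h)=P_\beta'(h)$ for $h>0$, and $m_\beta=m_\beta(0+)$. Put $\beta_c=\inf\{\beta:m_\beta>0\}$ and $m_c=m_{\beta_c}$. With $\mu^\pm$ the plus and minus states at $\beta_c$, define

$$G_c(r)=\mu^+(\sigma_0\sigma_r)-m_c^2,\qquad S(r)=\frac2{m_c}\,[m_{\beta_c}(1/r)-m_c].$$

**Theorem 1.** *The function $S$ is positive, tends to zero and is slowly varying. For every $a>0$, as the integer $r$ tends to infinity,*

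$$\boxed{\,G_c(r)\sim2m_c\,[m_{\beta_c}(a/r)-m_c]\sim m_c^2S(r).\,} \tag{2}$$

*Moreover, as $N\to\infty$ and $h\downarrow0$,*

$$\operatorname{Var}_{\mu^+}\Big(\frac1N\sum_{x=1}^N\sigma_x\Big)\sim\frac1{2N}\sum_{|r|\le N}G_c(r)\sim m_c^2S(N), \tag{3}$$

$$P_{\beta_c}(h)-P_{\beta_c}(0)-m_ch\sim\tfrac12m_chS(1/h),\qquad 0\le h\,m_{\beta_c}'(h)=o(S(1/h)). \tag{4}$$

*The profile decides the ordered slope.—* For $\tau>0$ put $E_+(\tau)=2(\beta_c+\tau)Bm_{\beta_c+\tau}^2-1$. The jump relation gives

$$m_{\beta_c+\tau}=m_c\sqrt{\frac{1+E_+(\tau)}{1+\tau/\beta_c}}. \tag{5}$$

**Theorem 2.** *The quantities $\int_1^\infty S(r)\,dr/r$, $\int_0^1[m_{\beta_c}(h)-m_c]\,dh/h$ and $\sum_{r\ge1}G_c(r)/r$ are all finite or all infinite. If they are finite, there is $\kappa_J>1/\beta_c$ with*

$$E_+(\tau)\sim\kappa_J\tau,\qquad m_{\beta_c+\tau}-m_c\sim\tfrac12m_c(\kappa_J-\beta_c^{-1})\tau .$$

*Otherwise $E_+(\tau)/\tau\to\infty$ and $m_{\beta_c+\tau}-m_c\sim\frac12m_cE_+(\tau)$.*

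*Two tails.—* In both examples, finitely many couplings may be changed to arbitrary nonnegative values.

**Theorem 3.** *(a) If $J_n=B/n^2$ for large $n$, then $S(r)$ and $G_c(r)/m_c^2$ both equal $1/\log r+O(\log\log r/\log^2r)$, and $E_+(\tau)^2/\tau$ tends to a limit $\lambda_J\in(0,\infty)$.*

*(b) If $J_n=Bn^{-2}[1+c/\log(n+e)]$ for large $n$, with $c>1$, then $S(r)\sim A_J(\log r)^{1-2c}$ for some $A_J>0$. In particular the slope is finite.*

*The disordered side.—* Let $\chi_-(\tau)=\sum_r\langle\sigma_0\sigma_r\rangle_{\beta_c-\tau}$.

**Theorem 4.** *As $\tau\downarrow0$, $\log\chi_-/\log(1/\tau)\to\infty$. If the slope is finite, then $\tau\log\chi_-\to\infty$. For the tail of Theorem 3(b),*

$$\liminf_{\tau\downarrow0}\frac{\tau\log\chi_-(\tau)}{\log(1/\tau)}\ge\frac{c-1}{\kappa_J}.$$

*How the proof works.—* Let *chain $H$* be the model with couplings $J_n\mathbf 1_{n\le H}$. Near $\beta_c$ its correlation behaves as $M^2e^{-yr/H}$ at large $r$. The amplitude $M$ and the wall activity $y$ are our running couplings. Four choices shorten the argument.

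First, a cluster swap shows that chain $H$ forgets its past, up to a sign, within a distance $\delta H$. This holds for every large $H$, so we need no selected scales, no spectral gap estimate and no trapping argument for the critical orbit.

Second, defects are intervals, and a finite-range interaction joins them into longer intervals. Geometric series therefore do the work of cluster expansions.

Third, observables are computed in finite-range chains only. The FKG inequality replaces the rest of the tail by a field, and the two-spin correlation is a derivative of the pressure.

Fourth, $y/H$ is an inverse correlation length, so it is monotone in $\beta$. This removes the critical separator and its transversality theory. One almost conserved quantity then gives the square-root cusp.

Several ideas come from earlier work. The flow is that of Ref. [5]. From Ref. [7] we take the form of the reduced recursion, the neutral–charged splitting, the moment test $\sum jy_j^2<\infty$, the argument for strict positivity of the slope, and the idea of starting from a finite-range chain by a two-replica cut estimate. Cluster swapping is developed in Ref. [8] and uses the bonds of Ref. [9]. Counting uncovered points by a second moment is classical [10], and Proposition 4 is in the spirit of Ref. [11]. Subtracting low moments of a polymer activity follows Refs. [12,13]. The activities here are Boolean cumulants [14].

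## End Matter

**A. Quoted results.** Besides the GKS, FKG and GHS inequalities and textbook facts about Gibbs states [15], we use the following.

**(Q1)** [4] Under (1), $0<\beta_c<\infty$, $m_c>0$ and $2\beta_cBm_c^2=1$. For every $\epsilon>0$ there is $c_\epsilon>0$ with $m_{\beta_c}(h)-m_c\ge c_\epsilon h^\epsilon$ for small $h$. Both statements are also inputs of Ref. [7].

**(Q2)** [16, Theorem 1] For a summable, irreducible, translation-invariant ferromagnetic interaction on $\mathbb Z$, every translation-invariant Gibbs state is a mixture of the plus and minus states. This applies to (1), since $J_n>0$ for all large $n$.

**B. Two comparisons.** Write $K_n=\beta J_n$, and let $m^H(h)$ be the magnetization of chain $H$. Then

$$m^H(h)\le m_\beta(h)\le m^H\Big(h+2\sum_{n>H}K_n\Big). \tag{A1}$$

The first inequality is GKS. The second is FKG, because $\sigma_x+\sigma_z-\sigma_x\sigma_z$ is increasing.

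The states $\mu^s$, $s=\pm$, are tail trivial. By backward martingale convergence,

$$\sup_f|\mu^s((\sigma_0-sm_c)f)|\to0\quad(d\to\infty), \tag{A2}$$

where $f$ ranges over functions bounded by one that depend only on sites at distance at least $d$ from $0$.

Constants may depend on $J$ but not on $H$. They are chosen in this order: a weight $A$, a scale factor $L$, a radius $\varepsilon$, and an initial range $H_0$.

# Supplemental Material

## S1. Renewal representation and the scale step

### Weights

Put $\ell=2H$ and cut $\mathbb Z$ into blocks of $\ell$ sites. A *weight* on an interval of blocks is a linear functional on polynomials in variables $\phi_x$, one for each site. A *probe* is a finite list $B_1,\dots,B_k$ of blocks and single sites. Blocks may be repeated. The single sites, called *marks*, must be at mutual distance at least $H$. With $x_i$ independent and uniform in $B_i$, set

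$$\|\nu\|=\sup_{\rm probes}2^{-k}\,\mathbb E\,|\nu(\phi_{x_1}\cdots\phi_{x_k})|.$$

The *unmarked* norm uses only probes without marks. All of this section holds for either norm; the unmarked one is needed only in Sec. S3.

The norm is submultiplicative under concatenation of intervals. Evaluation at a constant $|M|\le2$ has norm at most one. Restricting to a subinterval or merging blocks does not increase the norm. Multiplication by $\sum h_x\phi_x+\sum K_{xz}\phi_x\phi_z$ has operator norm at most

$$2\ell\sum_{B_1}\max_{B_1}|h|+4\ell^2\sum_{B_1,B_2}\max_{B_1\times B_2}|K|, \tag{S1}$$

so weights can be multiplied by exponentials of such polynomials.

We use $2\times2$ matrices of weights, indexed by a left and a right *label* $s,s'=\pm$, with norm $\max_s\sum_{s'}\|\nu^{ss'}\|$. Let $\mathsf X,\mathsf Z$ be the Pauli matrices, and let $\mathbf e,\mathbf o=(1,\pm1)^{\mathsf T}/\sqrt2$. We always impose the flip symmetry $\nu(F(-\phi))=\mathsf X\nu(F)\mathsf X$. The diagonal part $\nu^0$ is *neutral* and the off-diagonal part $\nu^1$ is *charged*. *Parity* is the map $\nu\mapsto\mathsf Z\nu\mathsf Z$, which changes the sign of $\nu^1$.

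Series $\nu=\sum_{n\ge0}\nu_n$, with $\nu_n$ on $n$ blocks, form a Banach algebra $\mathcal A$ under concatenation, with norm $\sum A^n\|\nu_n\|$. If $\nu_0=0$, put

$$\Omega=(1-\nu)^{-1}=1+\sum_{N\ge1}\Omega_N .$$

We say that $\nu$ *represents* a spin measure if $\langle F\rangle=\mathbf e^{\mathsf T}\Omega_N(F)\mathbf e/\mathbf e^{\mathsf T}\Omega_N(1)\mathbf e$ for every polynomial $F$ on $N$ blocks.

The *vacuum* $D_M$ is the one-block weight $F\mapsto\operatorname{diag}(F(M),F(-M))$. The *free wall gas* $T_{M,y}$ is the concatenation, over the sites of one block, of

$$e^{y\mathsf X/2\ell}\operatorname{diag}(\delta_M,\delta_{-M})\,e^{y\mathsf X/2\ell}.$$

It places a wall of weight $y/\ell$ on each bond. It is holomorphic for $|M|<2$, and $T_{M,0}=D_M$.

### Normalization

**Lemma 1.** *Near $D_{m_c}$ there is a bounded holomorphic map $\nu\mapsto(p,M,y,R)\in\mathbb C^3\times\mathcal A$, with radius and bound independent of $H$. It sends $T_{M,y}$ to $(0,M,y,0)$. Under parity, $y$ and $R^1$ change sign and the other outputs are unchanged.*

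*Suppose that $\nu$ is real and that, for $F$ on the middle $N$ blocks,*

$$\frac{\mathbf e^{\mathsf T}\Omega_{k+N+k}(F)\mathbf e}{\mathbf e^{\mathsf T}\Omega_{k+N+k}(1)\mathbf e}\to\langle F\rangle\quad(k\to\infty), \tag{S2}$$

*where $\langle\cdot\rangle$ is the Gibbs state of a translation-invariant finite-range ferromagnet. Then the denominator is of order $e^{2k(p+y)}$. The series $T_{M,y}+R$ represents $\langle\cdot\rangle$ and has $\Omega_N(1)=e^{Ny\mathsf X}$. Moreover*

$$\langle\sigma_0\sigma_r\rangle\sim M^2e^{-2yr/\ell}\quad(r\to\infty). \tag{S3}$$

In this situation we call $(M,y,R)$ a *state* of the chain. By (S3), the numbers $M$ and $y>0$ depend only on the chain and on $\ell$.

*Proof.* The matrices $\nu_n(1)$ commute with $\mathsf X$, so they give two scalar renewal equations. By Rouché's theorem, $\sum\nu_n(1)\Lambda^{-n}=1$ has a unique solution $\Lambda=e^{p+y\mathsf X}$ near $1$. Also $\Omega_N(1)=\Gamma^{-1}\Lambda^N+O(A^{-N})$, where $\Gamma=\sum n\nu_n(1)\Lambda^{-n}$. Define

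$$\hat\Omega_N(F)=\lim_{k\to\infty}\Gamma\Lambda^{-k}\,\Omega_{k+N+k}(F)\,\Lambda^{-k}. \tag{S4}$$

Let $1^a$ denote the constant polynomial on $a$ blocks. Sorting by the pieces that cover the two ends of the window gives $\hat\Omega=g+\xi(1-\nu)^{-1}\xi'$. Here $g_0=1$, $\xi_0=0$, $\xi'_0=\Gamma^{-1}$, and for $n\ge1$,

$$\xi_n(F)=\sum_{a\ge0}\Lambda^{-a}\nu_{a+n}(1^aF),\qquad \xi'_n(F)=\sum_{a'\ge1}\nu_{n+a'}(F1^{a'})\Lambda^{-a'}\Gamma^{-1},$$

$$g_n(F)=\sum_{a\ge0,\,a'\ge1}\Lambda^{-a}\nu_{a+n+a'}(1^aF1^{a'})\Lambda^{-a'}\Gamma^{-1}.$$

For $A\ge4$ these sums converge in $\mathcal A$. The Woodbury identity gives

$$\hat\nu:=1-\hat\Omega^{-1}=1-g^{-1}+g^{-1}\xi\,(1-\nu+\xi'g^{-1}\xi)^{-1}\xi'g^{-1}.$$

At $\nu=D_M$ we have $g=\xi'=1$ and $\xi=D_M$. Both inverses are therefore Neumann series near $D_{m_c}$, and $\hat\nu$ is holomorphic.

Divide $\hat\nu_n$ by $e^{np}$. Flip symmetry leaves only two entries in the first moment:

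$$\alpha(x)=\mathbf e^{\mathsf T}\hat\nu_1(\phi_x)\mathbf o,\qquad \alpha'(x)=\mathbf o^{\mathsf T}\hat\nu_1(\phi_x)\mathbf e .$$

For $T_{M,y}$ they are $Me^{\pm y(2x-1-\ell)/\ell}$, whose block averages are equal. Conjugate $\hat\nu$ by the matrix $e^{t\mathsf X}$ that makes the averages of $\alpha$ and $\alpha'$ equal. Choose $M$ so that they match those of $T_{M,y}$. Then $\psi_x=(\hat\nu_1-T_{M,y})^{++}(\phi_x)$ has mean zero. Put

$$R=\hat\nu-T_{M,y}-\mathcal C,\qquad \mathcal C^{ss'}(F)=\delta_{ss'}\,s\sum_x\psi_x\,\partial_xF(sM).$$

Each operation is bounded, holomorphic and compatible with parity.

Under (S2), $\hat\nu$ represents $\langle\cdot\rangle$. It remains to prove (S3) and $\mathcal C=0$. By (S4), adding an unused block at either end multiplies $\hat\Omega_N$ by $\hat\nu_1(1)=e^{y\mathsf X}$ on that side. By induction, for $n\ge2$, $\hat\nu_n$ kills every polynomial that does not involve both end blocks. Hence, for $x,z$ in the first block,

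$$e^{2Ny}\langle\sigma_x\sigma_{z+N\ell}\rangle\to\alpha(x)\alpha'(z).$$

Extend $\alpha$ and $\alpha'$ to $\mathbb Z$ by the factors $e^{2y}$ and $e^{-2y}$ per block. The product $\alpha(x)\alpha'(z)$ is then a nonnegative function of $z-x$, and it is not identically zero. So $\alpha$ and $\alpha'$ are geometric sequences with ratios $e^{\pm2y/\ell}$. They therefore coincide with the moments of $T_{M,y}$, which proves both claims. ∎

### Raising the range

Let $L$ be an integer, $b=\log L$ and $H'=LH$. Primes refer to the new scale. Put

$$V=\sum_{H<z-x\le H'}K_{z-x}(\phi_x\phi_z-M^2),\qquad \lambda=L\exp\Big(-2M^2\sum_{H<n\le H'}nK_n\Big).$$

Since $a_H:=B^{-1}\sum_{H<n\le H'}nJ_n-b\to0$, (Q1) gives $|\lambda-1|\le1/10$ when $H$ is large and $(\beta,M)$ is close to $(\beta_c,m_c)$.

**Proposition 2.** *For $A$ large, then $L\ge12$ large, then $\varepsilon$ small, the following holds for all large $H$. On the set $|\beta-\beta_c|,|M-m_c|,|y|,\|R\|<\varepsilon$ there is a holomorphic map $(\beta,M,y,R)\mapsto(p,M',y',R')$, bounded uniformly in $H$ and compatible with parity, with two properties.*

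*(i) It sends a state of chain $H$ to a state of chain $H'$. The zero-field pressures of the two chains satisfy*

$$P^{H'}-\frac{y'}{\ell'}=P^H-\frac y\ell+M^2\sum_{H<n\le H'}K_n+\frac p{\ell'}. \tag{S5}$$

*(ii) It fixes the points $(M,0,0)$, where $p=0$. At these points $\partial_yy'=\lambda$, $\partial_yR'=0$ and $\|\partial_RR'\|\le1/8$.*

*Proof. Construction.* Write $T_{M,y}+R=D_M+\rho$. Expanding $\Omega$ gives configurations of vacuum blocks and *defects* $\rho_n$. On $N$ new blocks, let $\tilde\Omega_N^{ss'}(F)=\Omega^{ss'}_{NL}(Fe^V)$, with $\phi=sM$ to the left of the box and $\phi=s'M$ to its right.

Call a new block *good* if it meets no defect. The range of $V$ is shorter than a new block, and $V$ vanishes on a constant vacuum. So the weight factorizes across good blocks. Let $\omega_N$ be the part of $\tilde\Omega_N$ with no good block, and let $D'$ be the vacuum on a new block. Then

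$$\tilde\Omega=(1+\omega)+(1+\omega)D'(1+\omega)+\cdots=(1-\tilde\nu)^{-1},\qquad \tilde\nu=D'+\omega(1+\omega)^{-1}.$$

Take $|M|\le3/2$. By (S1) and $|K_n|\le C/n^2$, the terms of $V$ that touch a defect of $n$ blocks have multiplier norm at most $C_0n$, with $C_0$ independent of $L$. Vacuum sites with opposite labels contribute at most $C\log L$ per defect. Choose $A\ge8e^{C_0}$ and $L$ with $(2A)^{1/L}\le2$. In $\omega$, successive defects are fewer than $2L$ old blocks apart, and a defect of length $n$ meets at most $n/L+2$ new blocks. Hence, for small $\rho$,

$$\sum_N(2A)^N\|\omega_N\|\le\sum_{k\ge1}\Big(2L\cdot L^{C}(2A)^2\sum_n2^ne^{C_0n}\|\rho_n\|\Big)^k\le C_L\|\rho\|. \tag{S6}$$

We define the map by applying Lemma 1 to $\tilde\nu$.

*Proof of (i).* Chain $H'$ is the limit of chain $H$ tilted by $e^V$, with $V$ restricted to pairs inside a long box. This restriction changes only the two runs of bad blocks at the ends of the box, and these also obey (S6). In the limit they replace $\mathbf e$ by multiples of $\mathbf e$ with factors near one, which cancel in the ratio. So $\tilde\nu$ satisfies (S2) for chain $H'$. Comparing the growth of the denominators gives (S5).

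*Proof of (ii).* At $\rho=0$ we have $\tilde\nu=D'$. A single wall is multiplied by $\lambda/L$ wherever it sits, so $\tilde\nu=T_{M,\lambda y}$ to first order in $y$.

To first order in $R$, $\tilde\Omega$ is a sum over the positions $I$ of one defect $\tilde R_I=e^VR_n$, with vacuum on both sides. Its neutral entries have norm at most $e^{C_0n}\|R_n\|$. Its charged entries have an extra factor $|\lambda|/L\le2/L$, after increasing $C_0$ if necessary.

Split $\tilde R_I$ into a local part and a rest $r_I$:

- For a neutral entry, the local part is $\tilde R_I(1)F(sM)+\sum_{x\in I}\tilde R_I(\phi_x-sM)\,\partial_xF(sM)$. The rest kills polynomials of degree less than $q=2$.
- For a charged entry, the local part is $\tilde R_I(1)$ times $\partial_yT_{M,0}$ on the first block of $I$. The rest kills polynomials of degree less than $q=1$.

In both cases

$$\|r_I\|\le CL^{q-2}e^{C_0n}\|R_n\|. \tag{S7}$$

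Summed over $I$ and inserted in (S4), the local parts give a scalar, a first moment, and a free wall gas up to conjugation by $e^{t\mathsf X}$. Lemma 1 removes exactly these, so they do not contribute to $R'$.

Since $r_I(1)=0$, the rests do not change $\Lambda$ or $\Gamma$. They contribute $\delta\hat\Omega_N(F)=\sum_Ir_I(F)$, and $\delta\hat\nu=(1-D')\,\delta\hat\Omega\,(1-D')$. The four terms of $\delta\hat\nu_N$ cancel unless $I$ meets both end blocks. This forces $N\le n/L+2$ and leaves at most $L+n$ positions.

Let $n<L/2$, and take a probe at the new scale with $k$ entries. Each block entry falls in $I$ with probability at most $n/L$. An entry outside $I$ contributes a factor $|M|/2\le3/4$, and at least $q$ entries must fall inside. If $I$ contains no mark, the contribution is at most

$$\binom kq(n/L)^q(7/8)^{k-q}\|r_I\|\le C(n/L)^q\|r_I\|.$$

The interval $I$ contains at most one mark, and at most $4n$ positions contain one. For those positions the exponent drops to $q-1$. The sum over positions is thus at most $Cn^qL^{1-q}\max_I\|r_I\|$. The same bound is trivial when $n\ge L/2$. With (S7),

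$$\|\partial_RR'\cdot R\|\le\frac{CA^2}L\sum_nn^22^ne^{C_0n}\|R_n\|\le\frac{CA^2}L\|R\|.$$

Here $C$ does not depend on $L$, so a large $L$ completes the proof. ∎

Parity and Taylor's formula give, after decreasing $\varepsilon$,

$$\begin{aligned}
|y'-\lambda y|&\le C\|R^1\|+C|y|(|y|^2+\|R^0\|),\\
\|R'^1\|&\le\tfrac14\|R^1\|+C|y|(|y|^2+\|R^0\|),\\
\|R'^0\|&\le\tfrac14\|R^0\|+C(|y|^2+\|R^1\|^2),\\
|M'-M|+|p|&\le C(\|R^0\|+|y|^2+\|R^1\|^2).
\end{aligned} \tag{S8}$$

### The quadratic term

Write $R^0=y^2\Sigma^0$ and $R^1=y^3\Sigma^1$. By parity and (S8), $\Sigma'$ is holomorphic in $(\beta,M,y,\Sigma)$ and even in $y$. At $y=0$ it is affine and triangular in $\Sigma$, with diagonal blocks $\lambda^{-2}\partial_RR'$ and $\lambda^{-3}\partial_RR'$. Give $\Sigma^1$ a small weight in the norm. Then every large ball of $\Sigma$ is invariant, with $\|\partial_\Sigma\Sigma'\|\le1/2$, once $|y|$ is small enough.

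We call this set of $(\beta,M,y,\Sigma)$ the *flow domain*. The symbol $\mathcal O(y^k)$ denotes $y^k$ times a function that is holomorphic and bounded, uniformly in $H$, on a fixed neighborhood of it. Such terms can be differentiated by Cauchy's estimate.

Let $V_\infty$ be defined like $V$ but with all ranges greater than $H$. For $R_n$ on an interval $I$, with $\phi=M$ outside $I$, put

$$\Psi(R)=\frac1\ell\sum_nR_n^{++}\Big(e^{V_\infty}\sum_{x\in I}(\phi_x-M)\Big),\qquad u=b\,[2\beta B(M+\Psi(R))^2-1].$$

By (S1), $\Psi$ is a bounded functional, so $\Psi(R)=\mathcal O(y^2)$.

**Lemma 3.** *In the flow domain,*

$$u'=u-k_H(u)y^2+\mathcal O(y^4),\qquad \log(y'/y)=-u-(1+u/b)a_H+\mathcal O(y^2). \tag{S9}$$

*There is a holomorphic function $k$ with $k(0)>0$ such that $k_H=k+O(H^{-1}+\sup_{n>H}|n^2J_n-B|)$ on a fixed disc.*

*Proof.* The second equation follows from $y'=\lambda y(1+\mathcal O(y^2))$.

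For the first, compare $\tilde\Omega$ with the free wall gas $T_{M,\lambda y}$. They agree to first order in $y$. At second order they differ by two families of neutral defects. One consists of the $\tilde R_I^0$. The other consists of reversed intervals of length $d<H'$, with weight

$$w_d=\frac{y^2}{\ell^2}\Big[e^{-4M^2\sum\min(n,d)K_n}-e^{-4M^2\sum nK_n}\Big],$$

where both sums run over $H<n\le H'$. For $d\ge H'$ the two exponentials are equal.

On a window of $N$ new blocks take $F=e^{V_\infty'}\sum_x(\phi_x-M)$, with $\phi=M$ outside the window. Then $F(M)=0$ and $\partial_xF(M)=1$. We compute the order-$y^2$ term of $(\hat\Omega_N-T_{M,\lambda y}^N)^{++}(F)/(N\ell')$ in two ways and let $N\to\infty$. Scalar factors drop out because $F(M)=0$. Defects that overlap an end of the window contribute $O(1/N)$.

From the two families, using $V+V'_\infty=V_\infty$, we get

$$\Psi(R)-2M\sum_{d<H'}d\,w_d\,e^{-4M^2d\sum_{n>H'}K_n}.$$

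From the decomposition in Lemma 1 we get $M'-M+\Psi'(R')$, since $\psi$ has mean zero. By parity the two expressions differ by $\mathcal O(y^4)$.

This proves (S9) with $\varkappa=2(1+u/b)/B$ and

$$k_H(u)=\frac{4(b+u)}{\ell^2}\sum_{d<H'}d\,\Big[e^{-\varkappa\sum\min(n,d)J_n}-e^{-\varkappa\sum nJ_n}\Big]e^{-\varkappa d\sum_{n>H'}J_n}.$$

These are Riemann sums in $n/H$ and $d/H$. At $u=0$ the limiting integrand is positive. ∎

## S2. Entry and the critical orbit

### The past is forgotten up to a sign

In this subsection $\beta=\beta_c$, and limits are taken as $H\to\infty$. Let $\mathbb P^\eta$ be the law of $(\sigma_x)_{x\ge1}$ in chain $H$, given the past $\eta$.

**Proposition 4.** *Fix $0<\delta<1$. On the window $[\delta H,H/\delta]$, the total variation distance from $\mathbb P^\eta$ to the set of mixtures of $\mu^\pm$ tends to zero, uniformly in $\eta$.*

*Proof. Cells.* Cut $\mathbb Z$ into cells of $n$ sites, with mean spins $\bar\sigma_i$. Consider laws that satisfy the DLR equations of chain $H$ in an interval $I$ of at least $\sqrt H$ sites. At fixed $n$, average such a law over translations by the cells of $I$. Every limit is a periodic Gibbs state for $J$. It is dominated by $n$ times a translation-invariant one, so by (Q2) it is a mixture of $\mu^\pm$.

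Since $\mu^+|\bar\sigma_i-m_c|\to0$ as $n\to\infty$, we can let $n=n(H)\le\log H$ grow so slowly that, uniformly in these laws,

$$\mathbb E\,\operatorname*{av}_{i\in I}\big||\bar\sigma_i|-m_c\big|\to0. \tag{S10}$$

From now on, intervals are unions of cells. They lie in $[1,kH]$ for a fixed $k$, and their endpoints are fixed multiples of $H$ up to rounding. Let $s(I)$ be the majority sign of the cells of $I$. Call $\sigma$ *$s$-pure* on $I$ if $\operatorname{av}_{i\in I}|\bar\sigma_i-sm_c|$ is below a given tolerance. Each assertion of purity below holds for every fixed tolerance, and hence for some tolerance tending to zero.

Let $\tilde\mu^s$ be $\mu^s$ with all bonds longer than $H$ that touch $[1,kH]$ removed. It satisfies the DLR equations of chain $H$ there. The removed energy is bounded, and its variance tends to zero by (A2). So $\tilde\mu^s-\mu^s\to0$ in total variation. In particular $\tilde\mu^s$ is $s$-pure with probability tending to one.

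*Swapping.* Let $\sigma$ and $\sigma'$ be independent, and let both satisfy the DLR equations of chain $H$ in $[1,kH]$. Their total interaction between cells $i<j$ is a term invariant under exchanging the two copies of either cell, plus

$$\Theta_{ij}=\tfrac12\sum_{x\in i,\ z\in j,\ z-x\le H}K_{z-x}(\sigma_x-\sigma'_x)(\sigma_z-\sigma'_z).$$

Given the spins, open the edges $ij$ independently with probabilities $1-e^{-2\max(\Theta_{ij},0)}$. A closed edge then has weight $e^{-|\Theta_{ij}|}$, which is unchanged when one of its cells is exchanged.

Call a cell $z$ a *cut* if no open edge has $i\le z\le j$. Exchanging $\sigma$ and $\sigma'$ between two cuts, chosen from the edges alone, preserves the joint law. If both copies have laws of the form $\mathbb P^\eta$, we may also exchange everything to the right of one cut. Indeed, in a long box their weights end with the same Perron vector.

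*Existence of cuts.* We claim the following, conditionally on the spins.

(a) Suppose that the average in (S10) is $o(1)$ for $\sigma$ on $I$, and that $\sigma'$ is pure on $I$ with the majority sign of $\sigma$ and tolerance $o(1)$. Then $I$ contains a cut with probability at least $c_I>0$.

(b) Suppose that both copies are $s$-pure, with tolerance $o(1)$, on $I$ and on the next $2H$ sites. Then this probability tends to one.

Put $f_i=|\bar\sigma_i-\bar\sigma_i'|/(2m_c)\le1/m_c$ and $d=j-i$. By the jump relation, for $2\le d\le H/n-1$,

$$2|\Theta_{ij}|\le\frac{2f_if_j+o(1)}{d^2}+\frac C{d^3}. \tag{S11}$$

For the boundedly many other $d\ge2$ within range, the bound is $C/d^2$. For $d=1$ it is $C\log n$.

For $z\le w$, let $\theta(z,w)=\theta(w,z)$ be the sum of $2|\Theta_{ij}|$ over $i\le z$, $j\ge w$. Count the cuts in a set $Y$ of cells, each weighted by the inverse of its probability. The second-moment inequality gives

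$$\Pr(Y\text{ contains a cut})\ge\Big(\operatorname*{av}_{z,w\in Y}e^{\theta(z,w)}\Big)^{-1}. \tag{S12}$$

Let $I$ have $N$ cells. In case (a), $f\le\mathbf 1_E+f'$ on $I$, where $E$ is the set of minority cells and $f'\ge0$ has mean $o(1)$. By the one-sided maximal inequality, at most $|E|/0.68$ cells start a rightward interval in which $E$ has density above $0.68$. The same holds leftward, and both exceptional sets contain $E$. Their union therefore has size at most

$$(2/0.68-1)\,|E|<0.971N .$$

Discard also the $o(N)$ cells at which a one-sided average of $f'$ exceeds $0.02$, and the cells within $N/200$ of an end of $I$. There remains a set $Y$ with $|Y|\ge N/100$, from whose cells all one-sided averages of $f\mathbf 1_I$ are at most $0.7$.

The kernel $d^{-2}\mathbf 1_{d\le N}$ is decreasing. Summation by parts in $i$ and in $j$ therefore lets us replace $f_if_j$ by $0.49$ for the edges inside $I$. Edges that leave $I$ are longer than $N/200$ and contribute $O(1)$. So, for $z,w\in Y$ with $|z-w|\ge2$,

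$$\theta(z,w)\le0.99\log\frac N{|z-w|}+C .$$

The pairs with $|z-w|\le1$ contribute $O(n^CN^{-0.01})\to0$ to the average in (S12). That average is thus bounded, which proves (a).

In case (b), all but $o(N)$ cells of $I$ have all rightward averages of $f$, up to the interaction range, equal to $o(1)$. Let $Y$ be the set of these cells, and sum by parts in $j$ only. For $|z-w|\ge2$ this gives

$$\theta(z,w)\le o(1)\Big(1+\log\frac N{|z-w|}\Big)+\frac C{|z-w|}.$$

The average in (S12) now tends to one, which proves (b).

*Step 1: equal signs enclose a pure region.* Let $\sigma$ satisfy the DLR equations, and let $I_1$ lie to the left of $I_2$. We show that the following event has probability $o(1)$: $s(I_1)=s(I_2)=s$, but $\sigma$ is not $s$-pure between them.

Take $\sigma'$ with law $\tilde\mu^s$. On this event, up to probability $o(1)$, (a) and Harris's inequality give cuts in both intervals with conditional probability at least $c_{I_1}c_{I_2}$. The exchange makes $\sigma'$ impure, and that has probability $o(1)$.

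*Step 2: the stationary chain is pure.* Take $k'$ consecutive intervals of equal length. By Step 1, their majority signs change at most once, with probability tending to one. By stationarity, the probability of a change between two neighbors is at most $1/(k'-1)+o(1)$. Since $k'$ is arbitrary, it tends to zero. Step 1 then shows that the stationary chain is pure on any interval with probability tending to one. By symmetry each sign has limiting probability $1/2$.

*Step 3: $\mathbb P^\eta$ is pure.* Let $\sigma$ have law $\mathbb P^\eta$, let $\sigma'$ be stationary, and let $I=[1,\delta H/3]$. Given $\sigma$, the copy $\sigma'$ is pure with sign $s(I)$ with probability tending to $1/2$. By (a) there is then a cut in $I$ with probability at least $c_I$. Exchanging the half-line to its right transfers any impurity of $\sigma$ to $\sigma'$. By Step 2, $\sigma$ is pure on $[\delta H/3,4H/\delta]$ with probability tending to one.

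*Step 4: coupling.* Let $I_0=[\delta H/3,\delta H/2]$, and take $\sigma'$ with law $\tilde\mu^s$. On the event $s(I_0)=s$, Step 3 and (b) give cuts in $[\delta H/2,\delta H]$ and in $[H/\delta,H/\delta+H]$, up to probability $o(1)$. The exchange does not alter $\sigma$ on $I_0$. Hence, uniformly over events $\mathcal E$ in the window,

$$\mathbb P^\eta(\mathcal E,\ s(I_0)=s)=\tilde\mu^s(\mathcal E)\,\mathbb P^\eta(s(I_0)=s)+o(1).\qquad∎$$

### The initial state

**Proposition 5.** *For large $H$, chain $H$ is represented by a series $\nu\in\mathcal A$ that is analytic in $\beta$ near $\beta_c$. At $\beta_c$, $\|\nu-D_{m_c}\|\to0$ as $H\to\infty$.*

*Proof.* Chain $H$ is a Markov chain on words of $H$ spins. For $F$ on one block and a function $f$ of a word, put

$$(\mathbb T[F]f)(\eta)=\mathbb E^\eta\big[F\cdot f(\sigma_{H+1},\dots,\sigma_{2H})\big].$$

Let $r_s$ indicate that the sum of a word has sign $s$, with ties decided by its last spin. Let $l_s$ be the stationary law of a word conditioned on $r_s=1$. Put $Q=1-\sum_sr_sl_s$ and

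$$\nu_n^{ss'}(F_1\cdots F_n)=l_s\,\mathbb T[F_1]\,Q\,\mathbb T[F_2]\cdots Q\,\mathbb T[F_n]\,r_{s'} .$$

Then $\Omega_N^{ss'}=l_s\mathbb T[F_1]\cdots\mathbb T[F_N]r_{s'}$, so $\nu$ represents the chain.

Let $\epsilon_H$ be the supremum, over probes on two blocks, of $2^{-k}\mathbb E\|\mathbb T[F_1]Q\mathbb T[F_2]\|_{\infty\to\infty}$. Here $F_1F_2$ is the monomial of the probe. Grouping the blocks in pairs gives $\|\nu_n\|\le2^n\epsilon_H^{\lfloor n/2\rfloor}$ for $n\ge2$. It is therefore enough to show that $\epsilon_H\to0$ and $\nu_1\to D_{m_c}$.

Because of the factor $2^{-k}$, we may assume $k\le k_0$ for a fixed $k_0$. With probability tending to one, the points of the probe are then $\sqrt H$ apart.

By Proposition 4 and symmetry, the stationary chain is close to $(\mu^++\mu^-)/2$ on any window of length $O(H)$. Under $\mu^s$ a word has sign $s$ with probability tending to one. Hence

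$$l_s\mathbb T[F]f=\mu^s(Ff)+o(1)$$

uniformly in $|F|,|f|\le1$. Together with (A2), this gives $\nu_1\to D_{m_c}$.

Some interval $(t,t+H/(k_0+2)]\subset(0,H]$ contains no point of the probe. Condition on the spins up to $t$ and apply Proposition 4. Let $F_1'$ be the part of $F_1$ to the right of $t$. Uniformly in $\eta$ and $|f|\le1$, we obtain

$$|(\mathbb T[F_1]Q\mathbb T[F_2]f)(\eta)|\le\max_s|\operatorname{Cov}_{\mu^s}(F_1',F_2f)|+o(1).$$

Every site of $F_1'$ is far from the other points and from the word on which $f$ depends. By (A2) the covariance tends to zero, so $\epsilon_H\to0$.

For fixed $H$, all these objects are finite matrices, analytic in $\beta$. The bounds thus persist on a small complex disc. ∎

### Response to a field

Put $v_1=2+4\beta_cB$, and take $A\ge e^{2v_1+2}$.

**Lemma 6.** *For a state $(M,y,R)$ of chain $H$ and $1\le v\le v_1$, $m^H(v/\ell)$ is given by a bounded holomorphic function of the state, invariant under parity and equal to $M$ at $y=R=0$. Consequently*

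$$m_\beta(1/\ell)=M+O(\|R^0\|+y^2+\|R^1\|^2), \tag{S13}$$

*and $m^H(1/\ell)=M+\mathcal O(y^2)$ in the flow domain.*

*Proof.* Let $\nu=T_{M,y}+R$ and $F=\exp(v\ell^{-1}\sum\phi_x)$. The generating function of $\Omega_N(F)$ is $(1-\sum_n\zeta^n\nu_n(F))^{-1}$. By (S1), the determinant of the matrix being inverted is

$$(1-\zeta e^{vM})(1-\zeta e^{-vM})+O(|y|+\|R\|)\qquad(|\zeta|\le1).$$

It has exactly one zero $\zeta_*$ in the unit disc. This zero is holomorphic in $v$ and in the state, and invariant under parity. The residue of the $\mathbf e$–$\mathbf e$ entry there is close to its nonzero value at $y=R=0$. Hence $m^H(v/\ell)=-\partial_v\log\zeta_*$. Finally, $2\ell\sum_{n>H}K_n\to4\beta B$, so (A1) gives (S13). ∎

### The critical orbit

Start from Proposition 5 and Lemma 1 at a large $H_0$, and iterate Proposition 2 along $H_j=H_0L^j$. An index $j$ now replaces $H_j$.

**Proposition 7.** *At $\beta_c$ the iteration continues forever and lies in the flow domain for large $j$. Moreover $M_j\to m_c$, $y_{j+1}/y_j\to1$ and*

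$$u_j\sim k(0)\sum_{i\ge j}y_i^2<\infty,\qquad y_j^2=o(u_j),\qquad u_{j+1}/u_j\to1 . \tag{S14}$$

*Proof.* The numbers $M_j$ and $y_j$ are intrinsic, so we may compute them by applying Proposition 5 directly at $H_j$. They are therefore close to $m_c$ and $0$ for all $j$, and they converge to these values. By (S8), $R_j$ stays small and tends to zero. Also $\lambda_j\to1$.

Now (S8) reads

$$|y_{j+1}-y_j|\le C\|R_j^1\|+o(y_j),\qquad \|R^1_{j+1}\|\le\tfrac14\|R^1_j\|+o(y_j).$$

Fix $\delta<1/(4C)$. If $\|R_j^1\|\le\delta y_j$ at some large $j$, this inequality persists, and $\|R_j^1\|/y_j\to0$.

Otherwise $y_j<\|R_j^1\|/\delta$ for all large $j$. Then $R_j^1$, $y_j$, $R_j^0$ and $M_j-m_c$ decay geometrically. By (S13), $m_{\beta_c}(1/\ell_j)-m_c$ does too, which contradicts (Q1).

So $y_{j+1}/y_j\to1$, and (S8) gives $R_j^0=O(y_j^2)$ and $R_j^1=O(y_j^3)$. The orbit thus lies in a flow domain. By the jump relation $u_j\to0$, and summing (S9) gives the first claim of (S14). The other two follow from $y_{j+1}/y_j\to1$. ∎

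## S3. Spins and the critical profile

**Proposition 8.** *At $\beta_c$, uniformly for $H_j<r\le H_{j+1}$,*

$$\mu^+(\sigma_0\sigma_r)=M_j^2+O(y_j^2).$$

*Proof.* Add $t/\ell_j$ to $K_r$, with $t\ge0$, and differentiate at $t=0$. For $i>j$ we have $\langle\sigma_0\sigma_r\rangle_{H_i}=\ell_j\partial_tP^{H_i}$. By (Q2) this tends to $\mu^+(\sigma_0\sigma_r)$ as $i\to\infty$. For fixed $r$ and $i$ and small enough $t$, Sec. S1 applies to the perturbed chains in the unmarked norm. We measure all $t$-derivatives in that norm.

In step $j$, the derivative inserts $\ell_j^{-1}\sum_x(\phi_x\phi_{x+r}-M^2)$ into $\omega$. Each term is a pair of marks, and $\omega_N$ involves $O(N\ell_j)$ of them. The spare factor $2^N$ in (S6) absorbs the factor $N$. So the $t$-derivative of $(p,M',y',R')$ is a bounded holomorphic function of the state in the marked norm. It vanishes at $y=R=0$ and is compatible with parity.

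Let $e_i$ and $o_i$ be the sizes of $\partial_t(M_i,R_i^0)$ and $\partial_t(y_i,R_i^1)$. We have just shown that $e_{j+1}$ and $\partial_tp$ are $O(y_j^2)$, and that $o_{j+1}=O(y_j)$.

In the later steps, Proposition 2(ii) makes the derivative of the map triangular up to $o(1)$, with diagonal blocks of norm at most $1+o(1)$. By parity, its blocks between even and odd components are $O(y_i)$. If $R$ is given a large fixed weight in $e_i$ and $o_i$, then for large $j$

$$e_{i+1}\le2e_i+Cy_io_i,\qquad o_{i+1}\le2o_i+Cy_ie_i .$$

Thus $o_i\le C3^{i-j}y_j$. Since $y_i\le2^{i-j}y_j$, it follows that $e_i+y_io_i\le C6^{i-j}y_j^2$. The derivative of $p$ in step $i$ is $O(e_i+y_io_i)$.

Sum (S5) from $j$ to $i-1$ and differentiate:

$$\ell_j\partial_tP^{H_i}=M_j^2+O\Big(y_j^2\sum_{n\ge0}(6/L)^n\Big)+O(L^{j-i}o_i).$$

As $L\ge12$, letting $i\to\infty$ completes the proof. ∎

*Proof of Theorem 1.* Let $H_j<r\le H_{j+1}$. Monotonicity in the field and (S13) give $m_{\beta_c}(a/r)=M_j+O(y_j^2)$ for each fixed $a$. Also $M_j^2=m_c^2(1+u_j/b)+O(y_j^2)$. Hence

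$$G_c(r)=m_c^2\frac{u_j}b+O(y_j^2),\qquad m_{\beta_c}(a/r)-m_c=\frac{m_cu_j}{2b}+O(u_j^2+y_j^2). \tag{S15}$$

By (S14) the errors are $o(u_j)$ and $u_{j+1}\sim u_j$. This proves (2) and the properties of $S$.

Karamata's theorem on sums and integrals of slowly varying functions gives (3) and the first part of (4). By GHS concavity,

$$h\,m'_{\beta_c}(h)\le2[m_{\beta_c}(h)-m_{\beta_c}(h/2)]=o(S(1/h)).\qquad∎$$

## S4. Thermal slope and logarithmic tails

### Temperature derivatives

A superscript $c$ denotes the critical orbit, and a dot denotes $\partial_\beta$. By (S9) there is $\varepsilon_1>0$ with the following property. For $j_0$ large and $\beta$ close to $\beta_c$, the orbit stays in the flow domain as long as $\sum_{i\ge j_0}y_i^2\le\varepsilon_1$. Fix $j_0$ with $\sum_{i\ge j_0}(y_i^c)^2\le\varepsilon_1/10$.

Let $\hat m_j=m^{H_j}(1/\ell_j)$ and $\hat u_j=b(2\beta B\hat m_j^2-1)$, so that $\hat u_j=u_j+\mathcal O(y_j^2)$. Put

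$$U_j=\partial_\beta\hat u_j,\qquad W_j=-\partial_\beta\log y_j,\qquad N_j=\max_{j_0\le i\le j}(U_i+W_i).$$

GKS and (S3) give the signs: $W_j\ge0$ and $U_j\ge2bB\hat m_j^2\ge c_0>0$.

Cauchy's estimate gives $|\dot M_j|\le CU_j+Cy_j^2(W_j+\|\dot\Sigma_j\|)$. It then gives $\|\dot\Sigma_{j+1}\|\le\frac23\|\dot\Sigma_j\|+CN_j$, so $\|\dot\Sigma_j\|\le CN_j$. The derivative of any term $\mathcal O(y_j^k)$ is therefore $O(y_j^kN_j)$. On both sides of $\beta_c$, (S9) now yields

$$|U_{j+1}-U_j|+|U_j-\dot u_j|+|W_{j+1}-W_j-(1+a_j/b)U_j|\le Cy_j^2N_j, \tag{S16}$$

$$\dot u_{j+1}-\dot u_j=2k_j(u_j)y_j^2W_j+O(y_j^2U_j+y_j^4N_j). \tag{S17}$$

For $\beta=\beta_c+\tau$, with $0\le\tau\le\tau_0$ and $\tau_0$ small, we have $y_j\le y_j^c$. These orbits never leave the flow domain. By (S13), $M_j\to m_\beta$, so $u_j$ decreases to $bE_+(\tau)\ge0$. Since $bE_+\le u_j$ for every $j$, it follows that $E_+(\tau)\to0$ as $\tau\downarrow0$.

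**Lemma 9.** *Uniformly for $0\le\tau\le\tau_0$ and large $j$, we have $U_j=o(W_j)$, $N_j\le CW_j$ and $W_j\ge c_1j$ with $c_1>0$.*

*Proof.* By (S16), $U_j+W_j$ decreases by at most $Cy_j^2N_j$ in a step. Choose $j_1$ with $C\sum_{j\ge j_1}(y_j^c)^2\le1/2$. If the maximum defining $N_j$ is attained after $j_1$, then $U_j+W_j\ge N_j/2$. Otherwise $N_j$ is bounded, while $U_j\ge c_0$. In both cases $N_j\le C(U_j+W_j)$.

The ratio $x_j=U_j/(U_j+W_j)$ therefore obeys $x_{j+1}=x_j/(1+x_j)+o(1)$, so it tends to zero. Finally $W_{j+1}\ge(1-Cy_j^2)W_j+c_0/2$ for large $j$, which gives $W_j\ge c_1j$. ∎

### The ordered slope

*Proof of Theorem 2.* By (S14) and (S15), each of the three quantities is finite exactly when $\sum u_j^c$ is finite. This happens exactly when $\sum j(y_j^c)^2<\infty$.

Suppose this moment is finite, and put $X_j=\max(U_j,W_j/2j)$. For large $j$, (S16) and Lemma 9 give $X_{j+1}\le(1+Cjy_j^2)X_j$. So $X_j$ is bounded uniformly in $\tau$, and $|U_{j+1}-U_j|\le Cj(y_j^c)^2$. Thus $U_j$ converges uniformly on $[0,\tau_0]$. It follows that $E_+$ is $C^1$ there, with $\kappa_J:=E_+'(0)=\lim_jU_j^c/b$.

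For strict positivity choose $n$ with $J_n>0$. Keeping one term of the GKS sum,

$$\partial_\beta\hat m_j\ge J_n\langle\sigma_0;\sigma_0\sigma_n\rangle=J_n\hat m_j(1-\langle\sigma_0\sigma_n\rangle).$$

The right side is bounded below, because one-site conditional probabilities are bounded away from zero. So $m_\beta$ has positive slope, and (5) gives $\kappa_J>1/\beta_c$.

Suppose now that the moment is infinite. By (S17) and Lemma 9, $\dot u_{j+1}-\dot u_j\ge c_2jy_j^2$ for large $j$, uniformly in $\tau$, with $c_2>0$. So $\dot u_j$ increases with $j$, and $\dot u_j^c\to\infty$. For each large $j$,

$$bE_+(\tau)=\lim_{i\to\infty}\int_{\beta_c}^{\beta_c+\tau}\dot u_i\,d\beta\ge\int_{\beta_c}^{\beta_c+\tau}\dot u_j\,d\beta .$$

Hence $\liminf bE_+(\tau)/\tau\ge\dot u_j^c$, and $E_+(\tau)/\tau\to\infty$. In both cases (5) gives the statement about $m_\beta$. ∎

### A logarithmic tail

*Proof of Theorem 3(b).* Summing the tail gives $a_j=c/j+O(j^{-2})$. At $\beta_c$ we have $u_j\ge0$ and $\sum y_j^2<\infty$, so (S9) gives $y_j\le Cj^{-c}$. Then $u_j\le Cj^{1-2c}$, which is summable.

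By (S9) again, $j^cy_j$ converges to a limit $y_*>0$. Thus $u_j\sim k(0)y_*^2j^{1-2c}/(2c-1)$. Now use (S15) and $bj=\log r+O(1)$. ∎

### The disordered side

*Proof of Theorem 4.* Suppose the orbit at $\beta_c-\tau$ is in the flow domain at step $j$. In chain $H_j$, the mean spin of a block then has second moment close to $M_j^2$. By GKS, $\chi_-$ is at least a constant times $\ell_j$, that is,

$$\log\chi_-(\tau)\ge bj-C. \tag{S18}$$

It remains to bound the survival time from below. We argue by induction on $j$, simultaneously for all $\beta\in[\beta_c-\tau,\beta_c]$, using $\log(y_j/y_j^c)=\int_\beta^{\beta_c}W_j$.

Fix $\delta>0$. As long as $y_i\le ey_i^c$, the orbit survives. For large $j$, (S16) then shows that the running maximum of $U_j+\delta W_j$ grows by a factor at most $1+3\delta$ per step. So $W_j\le C_\delta e^{3\delta j}$. For small $\tau$, this keeps $y_j\le ey_j^c$ up to $j=\log(1/\tau)/(4\delta)$. Since $\delta$ is arbitrary, the first claim follows.

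Now let the slope be finite, and put $U_*=b\kappa_J$. At $\beta_c$, $U_j\to U_*$ and $W_j/j\to U_*$. Suppose that $n(\tau)$ satisfies

$$\lim_{j_1\to\infty}\limsup_{\tau\downarrow0}\sum_{j_1\le i\le n(\tau)}i\,(y_i^c)^2e^{2(U_*+\delta)\tau i}=0. \tag{S19}$$

Fix a large $j_1$. By continuity, for small $\tau$ we have $U_{j_1}\le U_*+\delta/4$, $W_{j_1}\le(U_*+\delta)j_1$ and $N_{j_1}\le Cj_1$, with $C$ independent of $j_1$.

Assume that $U_i\le U_*+\delta/2$ and $W_i\le(U_*+\delta)i$ for $j_1\le i\le j\le n(\tau)$. Then $N_i\le Ci$ and $y_i\le y_i^ce^{(U_*+\delta)\tau i}$. By (S19), $\sum_{i=j_1}^jy_i^2N_i$ is as small as we wish. So the orbit survives, and (S16) gives both bounds at $j+1$. Hence (S18) holds with $j=\lfloor n(\tau)\rfloor$.

Condition (S19) holds for $n(\tau)=k/\tau$ with any fixed $k$. This proves $\tau\log\chi_-\to\infty$. For the logarithmic tail take $\delta<c-1$ and

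$$n(\tau)=\frac{(c-1-\delta)\log(1/\tau)}{(U_*+\delta)\tau}.$$

The terms with $i\le1/\tau$ sum to $O(j_1^{2-2c})$. The others sum to $O(\tau^{2c-2}\tau^{-2(c-1-\delta)})=O(\tau^{2\delta})$. So (S19) holds, and letting $\delta\downarrow0$ gives the last claim. ∎

## S5. The exact tail

*Proof of Theorem 3(a).* Here $a_j$ and $k_j-k$ are $O(1/H_j)$. Put

$$g(u)=\frac{2u\,k(u)}{1-e^{-2u}},\qquad I_j=u_j^2-g(u_j)y_j^2 .$$

The function $g$ is holomorphic near $0$, with $g(0)=k(0)$. It is chosen so that the terms of order $y^2$ cancel in (S9):

$$I_{j+1}-I_j=\mathcal O(y_j^4)+H_j^{-1}\mathcal O(y_j^2). \tag{S20}$$

At $\beta_c$ we have $I_j\to0$, and $1/H_j=o(y_j^2)$ because $y_{j+1}/y_j\to1$. By (S14),

$$|I_j|\le Cu_j\sup_{i\ge j}y_i^2=o(u_j^2).$$

Thus $k(0)y_j^2\sim u_j^2$, and the same estimate improves to $I_j=O(u_j^3)$. Then $u_{j+1}=u_j-u_j^2+O(u_j^3)$, so $u_j=1/j+O(\log j/j^2)$. With (S15) and $bj=\log r+O(1)$, this gives the formulas for $S$ and $G_c$.

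For $0\le\tau\le\tau_0$,

$$\dot I_j=2u_j\dot u_j-g'(u_j)\dot u_jy_j^2+2g(u_j)y_j^2W_j .$$

For large $j$ and small $\tau_0$, $u_j$ is small and nonnegative. By (S16), Lemma 9 and $U_j>0$, we have $\dot u_j\ge-Cy_j^2W_j$ and $\dot u_j=o(W_j)$. Therefore

$$\dot I_j\ge k(0)\,y_j^2W_j\ge c_3\,y_j^2N_j>0$$

for some $c_3>0$. Differentiating (S20) now gives

$$\dot I_{j+1}=\dot I_j\,\big[1+O(y_j^2+H_j^{-1})\big].$$

Since $y_j\le y_j^c$, the product converges uniformly in $\tau$. So $\dot I_j$ tends uniformly to a continuous, strictly positive function $\dot I_\infty$. As $I_j\to b^2E_+(\tau)^2$,

$$b^2E_+(\tau)^2=\int_{\beta_c}^{\beta_c+\tau}\dot I_\infty\,d\beta .$$

Hence $E_+(\tau)^2/\tau\to\lambda_J=\dot I_\infty(\beta_c)/b^2\in(0,\infty)$. By (5), $m_{\beta_c+\tau}-m_c\sim\frac12m_c\sqrt{\lambda_J\tau}$. ∎
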